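# Short proofs for the volumetric theory of intermittency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Shvydkoy showed that their volumetric dimension $D_p$ recovers the Frisch–Parisi spectrum and the intermittency correction to the structure exponents. They also showed that fields with random Fourier signs obey the K41 law, and that power laws for the second-order structure function correspond to power laws for the energy spectrum. We give short, self-contained proofs of all three results. For random fields we improve the constants and extend the K41 limit to non-isotropic fields. For the energy spectrum we obtain error terms under weaker hypotheses.

## 1. Known results and what is new

The paper [CS] labels no statement as a theorem. We take its main theorem to be the result announced first in its abstract and proved in its §2.1. This is Theorem 1 below. Its longest arguments concern random fields (§2.7) and the energy spectrum (Proposition 4.1), so we prove these results too, as Theorems 2 and 3. I know of no later simplification of these proofs. No result of [CS] is used here.

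**Dimensions.** The proof in [CS] first establishes concavity of the exponents, by applying Hölder's inequality on two half-lines and gluing. It then invokes attainment and inversion for the Legendre transform, and optimizes a family of Chebyshev bounds.

We divide the field by its active threshold. All these steps then follow from one fact: a convex function is minimal where its derivative vanishes. Concavity and Legendre inversion become consequences. The original proof is already short, so the gain here is in the number of ingredients.

**Random fields.** The explicit bounds in [CS] rest on Khintchine's inequality with its sharp constant (see [H]), which is quoted there without proof. We need only $\cosh t\le e^{t^2/2}$, because averaging in space more than repays the loss. The resulting constants are smaller than those of [CS].

**Energy spectrum.** The proof in [CS] uses a cutoff and several remainder estimates. It treats $\alpha<1$, $\alpha=1$ and $\alpha>1$ separately, and it needs the convergence and sign of oscillatory integrals. The converse is only indicated.

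We subtract the exact power law and read both directions from one identity. There is no cutoff and no case distinction, and the constant is the integral of a positive function.

**Credit.** The tools are classical. What is new is the shorter arguments and the improvements just listed.

- The spectrum $d_h$ is due to Frisch and Parisi [FP]. Minimizing a moment generating function is Chernoff's device [C]. Chhabra and Jensen [CJ] expressed multifractal spectra through tilted measures.
- Randomizing Fourier signs goes back to Paley and Zygmund. The moment bound (5) is a standard sub-Gaussian estimate [BK], which we reprove.
- Subtracting a singularity before applying the Riemann–Lebesgue lemma is Lighthill's method [L]. Vigneron [V] studies the transform (7) and its action on exact and approximate power laws.

We do not revisit the examples, the catalogue of endpoint behaviours, or the entropy lemmas of [CS].

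## 2. The main theorem

Fix $0<\ell<1$. Let $f\ge0$ be a measurable function, not almost everywhere zero, on a probability space $(\Omega,\mu)$ with average $\langle\cdot\rangle$. In the application, $f=|\delta_\ell u|$ is the size of the velocity increment. Put
$$
\zeta_q=\log_\ell\langle f^q\rangle\in[-\infty,\infty),\qquad d_h=\inf_q\,(3+hq-\zeta_q),
$$
with the conventions $0^0=1$ and $0^q=\infty$ for $q<0$.

Since $f^q\le f^a+f^b$ for $a<q<b$, the set where $\zeta$ is finite is an interval containing $0$. Let $J=(p_{\min},p_{\max})$ be its interior. If $f$ vanishes on a set of positive measure, then $J\subset(0,\infty)$ and that set contributes nothing to the moments of order $q\in J$.

For $q$ in a compact subset of $(a,b)$ we have $f^q|\ln f|^n\le C(f^a+f^b)$. So we may differentiate under the integral. Thus $\zeta$ is smooth on $J$, and the *active threshold* is
$$
s_p:=\exp\frac{\langle f^p\ln f\rangle}{\langle f^p\rangle}=\ell^{\zeta_p'}.
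$$
For distinct $p,q\in J$, the volume factors and their dimensions are defined by
$$
V_{q,p}=\frac{\langle f^q\rangle^{p/(p-q)}}{\langle f^p\rangle^{q/(p-q)}}=\ell^{\,3-D_{q,p}}.
$$

**Theorem 1.** *Let $p\in J$ and $h=\zeta_p'$.*

*(a) The limit $V_p=\ell^{3-D_p}=\lim_{q\to p}V_{q,p}$ exists, and*
$$D_p=3-\zeta_p+p\zeta_p'=d_h\le3 .$$

*(b) We have $\zeta_p=\min_{\eta}(3+p\eta-d_\eta)$, and the minimum is attained at $\eta=h$. In particular, $\zeta$ is concave on $J$.*

*(c) For $0<c\le C$, the active region satisfies*
$$\mu\{c\ell^h\le f\le C\ell^h\}\le\max(c^{-p},C^{-p})\,V_p .$$

*(d) If $\zeta_0'$ is finite, then*
$$\zeta_p=p\zeta_0'+p\int_0^p\frac{D_s-3}{s^2}\,ds .$$

In (d), $\zeta_0'$ is the limit of $\zeta_s/s$ as $s\to0$ in $J$. Its finiteness is automatic if $0\in J$, and is needed for the formula to make sense.

**Proof.** Put $g=f/s_p$ and
$$M(q)=\langle g^q\rangle=\ell^{\,\zeta_q-hq}.$$
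The function $M$ is convex, because $q\mapsto g^q$ is convex at each point of $\Omega$. By the choice of $h$, we have $M'(p)=0$. Hence $M$ is minimal at $p$.

Multiplying $f$ by a constant does not change $V_{q,p}$. Therefore, using $M'(p)=0$ again,
$$V_{q,p}=M(p)\Big(\frac{M(q)}{M(p)}\Big)^{p/(p-q)}\longrightarrow M(p)\qquad(q\to p).$$
We have shown that
$$
V_p=\langle g^p\rangle=\min_q\,\langle g^q\rangle\le\langle g^0\rangle=1. \tag{1}
$$

(a) Take $\log_\ell$ in (1). This gives $3-D_p=\zeta_p-hp=\max_q(\zeta_q-hq)\ge0$.

(b) The definition of $d_\eta$ gives $\zeta_p\le3+p\eta-d_\eta$ for every $\eta$, and (a) gives equality at $\eta=h$. A minimum of affine functions is concave.

(c) On the set $\{c\le g\le C\}$ we have $g^p\ge\min(c^p,C^p)$. Integrate and use (1).

(d) By (a), $(\zeta_s/s)'=(D_s-3)/s^2\le0$. Integrate from $0$ to $p$. ∎

Integrating instead between distinct nonzero $p,q\in J$ gives the two-parameter formula of [CS]:
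$$
D_{q,p}-3=\frac{pq}{q-p}\Big(\frac{\zeta_q}q-\frac{\zeta_p}p\Big)=\frac{pq}{q-p}\int_p^q\frac{D_s-3}{s^2}\,ds .
$$

**Remark (concentration).** A similar normalization shortens the computation in [CS, Lemma 3.2]. Let $\mu$ be non-atomic, $0<p<q<\infty$, $f\in L^q$ and $r=p/q$. Take the multiple $g$ of $f$ with $\langle g^p\rangle=\langle g^q\rangle>0$. This common value is $V=V_{q,p}$, and $V\le1$ because $\|g\|_p\le\|g\|_q$.

Choose a set $A$ of measure $V$ and a level $t\ge0$ with $g\ge t$ on $A$ and $g\le t$ off $A$. Then
$$
\int_{A^c}g^q\,d\mu\le t^{q-p}\int_{A^c}g^p\,d\mu\le t^{q-p}(1-t^p)V\le r(1-r)^{1/r-1}\langle g^q\rangle .
$$
The last constant equals $c_{q,p}^{\,q/p}$, where $c_{q,p}=r^r(1-r)^{1-r}<1$ is the constant of [CS]. This smaller constant is known from Stechkin's inequality [FR, Theorem 2.5].

## 3. Random fields obey the K41 law

Let $u_k\in\mathbb C^3$, $k\in\mathbb Z^3\setminus\{0\}$, be square summable and not all zero, with $u_{-k}=\overline{u_k}$. Let $\theta_k=\theta_{-k}$ be independent uniform signs, one for each pair $\pm k$. Put
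$$
u(x)=\sum_k\theta_ku_ke^{ik\cdot x},\qquad f(x,\omega)=|u(x+\ell\omega)-u(x)| .
$$
The average $\langle\cdot\rangle$ is over $(x,\omega)\in\mathbb T^3\times\mathbb S^2$, and $\langle\cdot\rangle_x$ is the average over $x$ alone. By Parseval's identity,
$$
Q(\omega):=\langle f^2\rangle_x=2\sum_k|u_k|^2\big(1-\cos(\ell k\cdot\omega)\big). \tag{2}
$$
So $Q$ and $\zeta_2$ are not random. The isotropy assumed in [CS] makes $Q$ constant. Set $m=1$ if $Q$ is constant and $m=3$ otherwise, and let
$$K_p=(2p/e)^{p/2}\,m^{p/2-1}.$$

**Theorem 2.** *For $p\ge2$ and $0<\ell<1$,*
$$
\frac p2\zeta_2+\log_\ell K_p\le\mathbb E\zeta_p\le\frac p2\zeta_2 . \tag{3}
$$
*If $\mathbb E\zeta_3=1$, then*
$$
\frac p3+\log_\ell K_p\le\mathbb E\zeta_p\le\frac p3\,(1-\log_\ell K_3). \tag{4}
$$
*If $\mathbb E\zeta_3\to1$ as $\ell\to0$, then $\mathbb E\zeta_p\to p/3$ for every $p>0$.*

**Proof.** Fix $\omega$. Pairing $k$ with $-k$, write a Cartesian component of the increment as
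$$X(x)=\sum\theta_ka_k\cos(k\cdot x+\varphi_k),$$
where the sum is over pairs and $a_k,\varphi_k$ are real and non-random. Put
$$b^2=\langle X^2\rangle_x=\tfrac12\sum a_k^2,\qquad \sigma(x)^2=\sum a_k^2\cos^2(k\cdot x+\varphi_k).$$
Then $\sigma^2\le2b^2$ and $\langle\sigma^2\rangle_x=b^2$, so $\langle\sigma^p\rangle_x\le2^{p/2-1}b^p$.

Suppose first that the sum is finite. Independence and $\cosh t\le e^{t^2/2}$ give $\mathbb E\cosh(\lambda X)\le e^{\lambda^2\sigma^2/2}$. Also
$$|t|^p\le(p/e)^pe^{|t|}\le2(p/e)^p\cosh t .$$
Taking $t=\lambda X$ with $\lambda=\sqrt p/\sigma$ yields
$$
\mathbb E|X(x)|^p\le2(p/e)^{p/2}\sigma(x)^p, \tag{5}
$$
which is also true where $\sigma=0$. Averaging in $x$ gives
$$\mathbb E\langle|X|^p\rangle_x\le(2p/e)^{p/2}b^p .$$
This extends to infinite sums by Fatou's lemma, since the partial sums converge in $L^2(\mathbb P\otimes dx)$.

Now apply the triangle inequality in $L^{p/2}(\mathbb P\otimes dx)$ to $f^2=X_1^2+X_2^2+X_3^2$. We obtain
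$$
\mathbb E\langle f^p\rangle_x\le(2p/e)^{p/2}Q(\omega)^{p/2}. \tag{6}
$$
We have $Q\le m\langle Q\rangle$. This is trivial in the isotropic case and is checked below in general. Averaging (6) over $\omega$ therefore shows that the ratio $R=\langle f^p\rangle/\langle f^2\rangle^{p/2}\ge1$ satisfies $\mathbb ER\le K_p$. By Jensen's inequality,
$$0\le\mathbb E\ln R\le\ln K_p .$$
Dividing by $\ln\ell<0$ gives (3).

If $\mathbb E\zeta_3=1$, then (3) at $p=3$ reads $1\le\frac32\zeta_2\le1-\log_\ell K_3$, and (4) follows. Likewise, $\mathbb E\zeta_3\to1$ forces $\zeta_2\to2/3$, and hence $\mathbb E\zeta_p\to p/3$ for $p\ge2$. Two extensions remain.

*Exponents $0<p<2$.* Put $\Delta_p=\zeta_p-p\zeta_2/2$. Jensen's inequality gives $\Delta_p\ge0$. Concavity at the points $p<2<3$ gives $\Delta_p\le-(2-p)\Delta_3$. By (3), $\mathbb E\Delta_3\to0$, so $\mathbb E\Delta_p\to0$.

*Non-isotropic fields.* Let $t=\ell|k|$. The average of $1-\cos(\ell k\cdot\omega)$ over $\omega$ is
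$$w(t):=1-\frac{\sin t}{t}=\int_0^12\sin^2(rt/2)\,dr .$$
For $t\le\pi$, the inequality $\sin(rt/2)\ge r\sin(t/2)$ gives
$$3w(t)\ge1-\cos t\ge1-\cos(\ell k\cdot\omega).$$
For $t\ge\pi$, we have $3w(t)\ge3(1-1/\pi)>2$. So each term of (2) is at most three times its average, and $Q\le3\langle Q\rangle$. ∎

**Comparison of constants.** The bounds stated in [CS] are for isotropic fields and $p\ge3$. They are (3) and (4) with
$$C_p=2^p\,\Gamma\big(\tfrac{p+1}2\big)/\sqrt\pi$$
in place of $K_p$ on the left, and with $4$ in place of $K_3$ on the right of (4).

For $m=1$, both of our constants are smaller. First, $K_3=(6/e)^{3/2}<3.3$. Second, put $z=p/2\ge1$. Stirling's lower bound and the Cauchy–Schwarz inequality give
$$
2\pi z(z/e)^{2z}\le\Gamma(z+1)^2\le\Gamma(z+\tfrac12)\Gamma(z+\tfrac32)<2z\,\Gamma(z+\tfrac12)^2 .
$$
Thus $(z/e)^z<\Gamma(z+\frac12)/\sqrt\pi$, which says that $K_p<C_p$. So Theorem 2 implies the finite-scale bounds of [CS] as well as the limit.

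## 4. Structure function and energy spectrum

Let $u\in L^2(\mathbb R^3)$, and use the unitary Fourier transform. As in [CS, §4], let
$$
E(\kappa)=\frac12\int_{|\xi|=\kappa}|\hat u|^2,\qquad S(\ell)=\frac14\Big\langle\|u(\cdot+\ell\omega)-u\|_{L^2}^2\Big\rangle_{\omega\in\mathbb S^2}.
$$
Then $E\in L^1(0,\infty)$. Plancherel's theorem gives, for all $\ell>0$,
$$
S(\ell)=\int_0^\infty w(\kappa\ell)E(\kappa)\,d\kappa,\qquad w(t)=1-\frac{\sin t}t . \tag{7}
$$
For $t>0$ we have $0<w(t)\le\min(2,t^2/6)$. Hence
$$I_\alpha=\int_0^\infty w(t)\,t^{-1-\alpha}\,dt$$
is finite and positive for $0<\alpha<2$.

The correlation function is a constant minus $S$. So the decay hypothesis of [CS] gives $S^{(j)}(\ell)=O(\ell^{1-j})$ at infinity for $1\le j\le5$. That hypothesis must be read away from the origin, where $\ell^\alpha$ is singular. We need only the following consequence of it:
$$
S\in C^4(0,\infty),\qquad (\ell S)^{(4)}=\ell S^{(4)}+4S'''\in L^1(1,\infty). \tag{8}
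$$

**Theorem 3.** *Let $0<\alpha<2$ and $a>0$.*

*(a) Suppose that $S(\ell)=aI_\alpha\ell^\alpha$ for $\ell<\ell_0$ and that (8) holds. Then $E$ has a continuous representative on $(0,\infty)$, and*
$$E(\kappa)=a\kappa^{-1-\alpha}+o(\kappa^{-3})\qquad(\kappa\to\infty).$$

*(b) Suppose that $E(\kappa)=a\kappa^{-1-\alpha}$ for $\kappa\ge\kappa_0$. Then, with no decay hypothesis,*
$$S(\ell)=aI_\alpha\ell^\alpha+O(\ell^2)\qquad(\ell\to0).$$

Since $\alpha<2$, both errors are of lower order. So the theorem contains [CS, Proposition 4.1].

**Proof.** Put $\rho(\kappa)=E(\kappa)-a\kappa^{-1-\alpha}$. Then $\int_0^\infty\min(1,\kappa^2)|\rho|\,d\kappa<\infty$. By (7) and the substitution $t=\kappa\ell$,
$$
S(\ell)-aI_\alpha\ell^\alpha=\int_0^\infty w(\kappa\ell)\rho(\kappa)\,d\kappa . \tag{9}
$$

(b) The right side of (9) is at most $\frac{\ell^2}6\int_0^{\kappa_0}\kappa^2|\rho|\,d\kappa$ in absolute value.

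(a) Multiply (9) by $\ell$ and extend it to the odd function
$$
G(\ell)=\int_0^\infty\Big(\ell-\frac{\sin\kappa\ell}{\kappa}\Big)\rho(\kappa)\,d\kappa,\qquad\ell\in\mathbb R .
$$
By hypothesis, $G$ vanishes near $0$. By (8) and $\alpha-3<-1$, we get $G\in C^4(\mathbb R)$ and $G^{(4)}\in L^1(\mathbb R)$. For every Schwartz function $\phi$,
$$
\int_{\mathbb R}G^{(4)}\phi=\int_{\mathbb R}G\phi^{(4)}=-\int_0^\infty\kappa^3\rho(\kappa)\Big(\int_{\mathbb R}\phi(\ell)\sin\kappa\ell\,d\ell\Big)d\kappa .
$$
Here Fubini's theorem applies because $w(\kappa\ell)\le2(1+\ell^2)\min(1,\kappa^2)$.

Thus $G^{(4)}$ is the sine transform of $-\kappa^3\rho$ as a tempered distribution. Fourier inversion gives
$$
\kappa^3\rho(\kappa)=-\frac1\pi\int_{\mathbb R}G^{(4)}(\ell)\sin\kappa\ell\,d\ell\qquad\text{for almost every }\kappa>0 .
$$
The right side is continuous and tends to $0$ by the Riemann–Lebesgue lemma. ∎

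**Remark.** A comment in [CS] suggests that the correspondence extends to all $\alpha>0$. It does not. Fatou's lemma in (7) gives
$$\liminf_{\ell\to0}\ell^{-2}S(\ell)\ge\frac16\int_0^\infty\kappa^2E\,d\kappa .$$
So $S\sim c\ell^\alpha$ with $c>0$ is impossible for $\alpha>2$. For $\alpha=2$, a tail $E=a\kappa^{-3}$ forces $\ell^{-2}S\to\infty$.

## References

[BK] V. V. Buldygin and Yu. V. Kozachenko, *Metric Characterization of Random Variables and Random Processes*, American Mathematical Society, 2000, Chapter 1.

[C] H. Chernoff, A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations, *Ann. Math. Statist.* 23 (1952), 493–507.

[CJ] A. Chhabra and R. V. Jensen, Direct determination of the $f(\alpha)$ singularity spectrum, *Phys. Rev. Lett.* 62 (1989), 1327–1330.

[CS] A. Cheskidov and R. Shvydkoy, Volumetric theory of intermittency in fully developed turbulence, *Arch. Ration. Mech. Anal.* 247 (2023); arXiv:2203.11060. Numbering follows the arXiv version.

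[FP] U. Frisch and G. Parisi, On the singularity structure of fully developed turbulence, in *Turbulence and Predictability in Geophysical Fluid Dynamics and Climate Dynamics*, North-Holland, 1985.

[FR] S. Foucart and H. Rauhut, *A Mathematical Introduction to Compressive Sensing*, Birkhäuser, 2013.

[H] U. Haagerup, The best constants in the Khintchine inequality, *Studia Math.* 70 (1981), 231–283.

[L] M. J. Lighthill, *Introduction to Fourier Analysis and Generalised Functions*, Cambridge University Press, 1958, Chapter 4.

[V] F. Vigneron, On the Wiener–Khinchin transform of functions that behave as approximate power-laws. Applications to fluid turbulence, arXiv:1909.06078.
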